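\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.9cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sN}{\mathscr N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\red}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\CC}{\operatorname{CC}}

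\begin{document}

\title[The categorical action on quantized quiver varieties]{A direct proof of the categorical action on quantized quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Webster proved that quantized Hecke correspondences between Nakajima quiver varieties give a categorical action of a symmetric Kac--Moody algebra, lifting Nakajima's construction in homology. We reprove this by checking the definition of such an action. The main step is a comparison of degrees along the diagonal of a Grassmann bundle. It replaces both the decomposition theorem and Rouquier's recognition theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Let $\fg$ be the symmetric Kac--Moody algebra of a graph $\Gamma$, and let $\lambda$ be a dominant integral weight. Nakajima \cite{Nak} constructed a homomorphism from the modified enveloping algebra $\dot U(\fg)$ to a convolution algebra of cycles on products of quiver varieties. Each of the two algebras has a categorical counterpart:
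\begin{itemize}
\item for $\dot U(\fg)$, the 2-category $\cU$ of Rouquier and Khovanov--Lauda \cite{Rou1,KL};
\item for the convolution algebra, the 2-category $\cQ^\lambda$ of bimodules over quantizations of the quiver varieties.
\end{itemize}
Our subject is the theorem of Webster \cite[Theorem A]{Web} which relates them.

\begin{thmA}
For every $\lambda$ there is a 2-functor $\cU\to\cQ^\lambda$ taking the generating 1-morphisms to the quantized Hecke correspondences. On characteristic cycles it induces Nakajima's homomorphism.
\end{thmA}

The difficulty is that the definition of $\cU$ requires particular maps, such as
\[
\rho\colon \cF_i\cE_i\oplus\one^{\oplus n}\longrightarrow\cE_i\cF_i ,
\]
to be invertible. The proof in \cite{Web} reaches this in three stages. It shows that $\cE_i$ and $\cF_i$ are biadjoint, by duality for quantized sheaves. It then uses small maps and the decomposition theorem to find \emph{some} isomorphism between the source and target of $\rho$. Finally it applies Rouquier's recognition theorem \cite[4.13]{Rou2}, which rests on the structure theory of $\mathfrak{sl}_2$-categorifications \cite{CR,Rou1}.

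Related work follows the same pattern. Abstract isomorphisms are constructed in \cite{Zh,Li,FLX,Lan}, and the actions in \cite[5.10]{Rou2} and \cite{CDK} are completed by a recognition theorem, either Rouquier's or that of Cautis and Lauda \cite{CL}. (For cohomology rings of flag varieties, rather than sheaves, the relations were computed directly in \cite{KL}.)

We treat $\rho$ itself. On a Grassmann bundle, its cone is supported on the diagonal, so the $*$-restriction and the $!$-restriction of the cone to the diagonal agree. The first lies in degrees $<n$ and the second in degrees $\geq n$. Hence the cone is zero. The relation between $\cE_i$ and $\cF_j$ for $i\ne j$ is easier still, since the map in question comes from a nonzero endomorphism of a simple module. None of the three stages is needed.

We also pass from D-modules to quantized sheaves in a single step, by identifying bimodules with functors. This replaces the separate comparisons of convolutions in \cite[\S4]{Web}. Besides standard facts on D-modules, quantizations and quiver varieties, we quote one theorem, which \cite{Web} also quotes: the description of the KLR algebra by \emph{unframed} quivers, due to Varagnolo--Vasserot and Rouquier.

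\subsection*{Acknowledgements}
The kernels, and the two observations on destabilizing subrepresentations used below, are Webster's. The reduction to Grassmann bundles by a Fourier transform is due to Zheng \cite{Zh}, following Lusztig \cite{Lus}. The uniqueness of embeddings in Lemma \ref{hecke} is Nakajima's. Section \ref{sec:quiver} adapts known principles on localization \cite{MN,BPW} and on kernels \cite{Toen}. Playing support against cosupport is a familiar device from intersection cohomology. Our contribution is its application to $\rho$, and the proof of Theorem A that results.

\subsection*{Notation}
The graph $\Gamma$ is finite and has no loops; multiple edges are allowed. Its Cartan matrix is $(c_{ij})$. Fix an orientation, with $\epsilon_{ij}$ arrows from $i$ to $j$. Put $Q_{ij}(u,v)=(-1)^{\epsilon_{ij}}(u-v)^{-c_{ij}}$ for $i\ne j$, and $Q_{ii}=0$.

Derived categories are taken with their dg enhancements, and functors are derived. A functor is \emph{continuous} if it commutes with direct sums. For a smooth map $p$, we write $p^\circ$ for the exact pullback of D-modules. We compose 1-morphisms from right to left and let kernels act on left modules; the opposite convention is obtained by side-changing.

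\section{The 2-category $\cU$}

As in \cite{Web}, we use Rouquier's presentation, which agrees with the others by \cite{Bru}.

\begin{definition}
The objects of the graded 2-category $\cU$ are the integral weights. Its 1-morphisms are generated by $\cF_i\colon\xi\to\xi-\alpha_i$ and $\cE_i\colon\xi\to\xi+\alpha_i$. Writing $n=\alpha_i^\vee(\xi)$, its 2-morphisms are generated by
\[
y\colon\cF_i\to\cF_i,\quad
\psi\colon\cF_i\cF_j\to\cF_j\cF_i,\quad
\iota\colon\one_\xi\to\cE_i\cF_i\one_\xi,\quad
\epsilon\colon\cF_i\cE_i\one_\xi\to\one_\xi ,
\]
of degrees $2$, $-c_{ij}$, $1-n$ and $1+n$, and by the inverses required below.
\begin{itemize}
\item[(U1)] The KLR relations hold on $\cF_i\cF_j$ and $\cF_i\cF_j\cF_k$, where subscripts indicate positions:
\begin{gather*}
\psi y_1-y_2\psi=y_1\psi-\psi y_2=\delta_{ij},\qquad \psi^2=Q_{ij}(y_1,y_2),\\
\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=\delta_{ik}\frac{Q_{ij}(y_1,y_2)-Q_{ij}(y_3,y_2)}{y_1-y_3}.
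\end{gather*}
\item[(U2)] The maps $\iota$ and $\epsilon$ are the unit and counit of an adjunction.
\item[(U3)] Let $\sigma_{ij}=(\cE_i\cF_j\epsilon)(\cE_i\psi\cE_i)(\iota\cF_j\cE_i)\colon\cF_j\cE_i\to\cE_i\cF_j$. For $i\ne j$, this map is invertible.
\item[(U4)] The following map is invertible, where $y$ acts on the factor $\cF_i$:
\begin{align*}
\rho&=(\sigma_{ii},\iota,y\iota,\dots,y^{n-1}\iota)\colon \cF_i\cE_i\one_\xi\oplus\one_\xi^{\oplus n}\to\cE_i\cF_i\one_\xi &&\text{if } n\geq0,\\
\rho&=(\sigma_{ii},\epsilon,\epsilon y,\dots,\epsilon y^{-n-1})^{T}\colon \cF_i\cE_i\one_\xi\to\cE_i\cF_i\one_\xi\oplus\one_\xi^{\oplus -n} &&\text{if } n\leq0.
\end{align*}
\end{itemize}
\end{definition}

We call $\sigma_{ij}$ the \emph{mate} of $\psi$. By adjunction, taking mates is a linear bijection, so a nonzero map has a nonzero mate.

\section{Quiver varieties}\label{sec:quiver}

For $\xi=\lambda-\sum v_i\alpha_i$ with all $v_i\ge 0$, choose vector spaces $V_i$ and $W_i$ of dimensions $v_i$ and $\alpha_i^\vee(\lambda)$. Put
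\[
R_\xi=\bigoplus_{i\to j}\Hom(V_i,V_j)\oplus\bigoplus_i\Hom(V_i,W_i),\qquad G_\xi=\prod_i \mathrm{GL}(V_i),
\]
and let $X_\xi$ be the stack $R_\xi/G_\xi$. For all other weights, $X_\xi$ is empty. We omit $\xi$ when it is fixed.

Let $\mu$ be the moment map of $T^*R$. The points of $T^*X=\mu^{-1}(0)/G$ are framed representations of the preprojective algebra. A nonzero subrepresentation of $V$ killed by the maps to $W$ is called \emph{destabilizing}, and a point is \emph{stable} if it has none. The group $G$ acts freely on the stable locus, and the quotient is the smooth quiver variety
\[
\fM=\operatorname{Proj}\bigoplus_{l\ge0}\Hom_G(\theta^l,\C[\mu^{-1}(0)]),
\]
where the character $\theta$ does not depend on the orientation \cite[\S3]{Nak}.

Quantum Hamiltonian reduction of the differential operators on $R_\xi$ gives a quantization $\cA_\xi$ of $\fM_\xi$, in which we invert the parameter $h$ \cite[\S3.4]{BPW}. Modules over it are Zariski sheaves, equivariant for the action of $\C^*$ scaling the cotangent fibres. A module is \emph{good} if it has an equivariant coherent lattice. The reduction of a lattice modulo $h$ is its \emph{classical limit}.

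\begin{definition}
The objects of $\cQ^\lambda$ are the weights. The morphisms from $\xi'$ to $\xi$ form the derived category of $\cA_\xi\boxtimes\cA_{\xi'}^{op}$-modules, graded by the homological shift. Composition is convolution $\star$, normalized so that the diagonal bimodule is the unit.
\end{definition}

Call a 1-morphism \emph{proper} if it is bounded, with good cohomology, and its support is proper over $\fM_\xi$. Proper 1-morphisms are closed under convolution, which is associative on them \cite[Ch.~3]{KS}, \cite[\S6.1]{BPW}. Our action will take values in these.

Let $D(X)$ be the derived category of D-modules on $X$, and let $\cC=\cC_\xi$ be the ind-completion of the category of bounded complexes of $\cA$-modules with good cohomology. We use the following standard facts, also for products of these spaces.
\begin{itemize}
\item The category $D(X)$ has compact generators $P_U$, indexed by the finite dimensional representations of $G$, with $\Hom(P_U,M)=\Hom_G(U,M)$. For the order filtration, $\gr P_U$ is the Koszul complex of $\mu$ tensored with $U$. Continuous functors $D(X_{\xi'})\to D(X_\xi)$ are the same as kernels on $X_\xi\times X_{\xi'}$. See \cite[\S\S6, 8]{DG}.
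\item Microlocalizing and restricting to $\fM$ defines the Kirwan functor $\red\colon D(X)\to\cC$; see \cite[\S5.4]{BPW}. It is continuous and $t$-exact, and it commutes with external products and with duals of compact objects. A good filtration of $M$ gives a lattice in $\red M$ with classical limit $(\gr M)|_\fM$.
\end{itemize}

The classical limits of the $\red P_U$ include all powers of an ample line bundle, and good modules have finite homological dimension since $\fM$ is smooth. So the $\red P_U$ generate $\cC$. Since $\red$ preserves compact objects, it has a continuous right adjoint $\red_*$. We call $M$ \emph{unstable} if $\red M=0$. Equivalently, no coherent submodule of the cohomology of $M$ has a stable point in its singular support.

The next two lemmas are proved by taking classical limits. For a good module $b$, the \v Cech complex computing $\Hom(\red P_U,b)$ has a complete exhaustive filtration, whose associated graded computes $\Hom$ between the classical limits. The $\C^*$-weights of the latter are bounded below, because $\fM$ is projective over an affine variety with non-negatively graded coordinate ring. By completeness, the sufficiently low steps of the filtration are acyclic and may be split off. So a filtered map between such complexes, or tensor products of them, is a quasi-isomorphism whenever its associated graded is.

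\begin{lemma}\label{quotient}
\begin{enumerate}
\item A coherent D-module $M$ is unstable if and only if, for every $U$, we have $\Hom_G(U\otimes\theta^l,M)=0$ for $l\gg0$.
\item The counit $\red\red_*\to\mathrm{id}$ is an isomorphism. Thus $\cC$ is the quotient of $D(X)$ by the unstable objects.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a finitely generated equivariant $\C[\mu^{-1}(0)]$-module. By Serre's theorem, the map
\begin{equation}\label{serre}
\Hom_G(U\otimes\theta^l,B)\to R\Gamma\big(\fM,(U^*\otimes B)|_\fM\otimes\cO(l)\big)
\end{equation}
is an isomorphism for $l\gg0$. Taking $B=\gr M$ proves (1), as $G$ is reductive.

For (2), let $C$ be the cone of $P_{U'}\to\red_*\red P_{U'}$. Then $\Hom_G(U\otimes\theta^l,C)$ is the cone of
\[
\Hom(P_{U\otimes\theta^l},P_{U'})\to\Hom(\red P_{U\otimes\theta^l},\red P_{U'}).
\]
The associated graded of this map is \eqref{serre} for the bounded complex $\gr P_{U'}$, so the cone vanishes for $l\gg0$. This vanishing passes to submodules of the cohomology of $C$, and (1) gives $\red C=0$. Hence the counit is invertible on the generators $\red P_{U'}$, and so everywhere by continuity.
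\end{proof}

\begin{lemma}\label{kernels}
There is a fully faithful functor $H\mapsto\Phi_H$ from bounded complexes of $\cA_\xi\boxtimes\cA^{op}_{\xi'}$-modules with good cohomology to continuous functors $\cC_{\xi'}\to\cC_\xi$, such that
\begin{enumerate}
\item $\Phi_{\red K}\cong\red\circ K\circ\red_*$ for every bounded coherent kernel $K$ on $X_\xi\times X_{\xi'}$;
\item $\Phi_H\cong H\star-$, naturally in $H$, when $H$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b^\vee$ for the right module dual to $b$. For generators $a,a'$ of $\cC_\xi$ and $b,b'$ of $\cC_{\xi'}$, the map
\[
\Hom(a,a')\otimes\Hom(b^\vee,b'^\vee)\to\Hom(a\boxtimes b^\vee,a'\boxtimes b'^\vee)
\]
is a quasi-isomorphism, since its associated graded is the K\"unneth isomorphism for coherent sheaves. The objects $a\boxtimes b^\vee$ generate the ind-completed category of bimodules. That category is therefore $\cC_\xi\otimes\cC_{\xi'}^\vee$, which is the category of continuous functors. The functor $\Phi_H$ attached to $H$ is characterized by
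\[
\Hom(a,\Phi_Hb)=\Hom(a\boxtimes b^\vee,H)\qquad\text{for compact } a,b .
\]

Both sides of (1) now make sense for all $K$ and are continuous in $K$. For $K=P\boxtimes P'^\vee$ with $P,P'$ compact, they send $b$ to $\red P\otimes\Hom(\red P',b)$ and $\red P\otimes\Hom(P',\red_*b)$. These are naturally isomorphic, which proves (1).

For (2), both $\Hom(a,H\star b)$ and $\Hom(a\boxtimes b^\vee,H)$ are the $\C^*$-invariant derived sections of $a^\vee\otimes_{\cA_\xi}H\otimes_{\cA_{\xi'}}b$ on $\fM_\xi\times\fM_{\xi'}$.
\end{proof}

By associativity, $H\mapsto H\star-$ takes convolution to composition. So an action of $\cU$ by given proper 1-morphisms of $\cQ^\lambda$ is the same as an action by the corresponding functors between the categories $\cC_\xi$.

\section{Hecke correspondences and categorical actions}

Let $X^0_\nu$ be the stack of unframed representations of dimension $\nu$. Let $X_{\xi;\nu}$ be the stack of inclusions $S\subset S'$ with $S\in X_\xi$ and $S'\in X_{\xi-\nu}$, and let $p_1,p_2,p_3$ send such an inclusion to $S$, $S'$ and $S'/S\in X^0_\nu$. The map $p_1\times p_3$ is smooth, and $p_2$ is representable and proper. Lusztig's product
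\[
M*L=p_{2*}(p_1\times p_3)^\circ(M\boxtimes L)
\]
is associative by base change; it is defined in the same way when $M$ is unframed.

Consider the kernels on $X_{\xi-\alpha_i}\times X_\xi$ and $X_\xi\times X_{\xi-\alpha_i}$ given by
\[
\tilde\sF_i=(p_2\times p_1)_*\cO_{X_{\xi;\alpha_i}},\qquad \tilde\sE_i=(p_1\times p_2)_*\cO_{X_{\xi;\alpha_i}},
\]
side-changed to be right modules in the second variable. As a functor, $\tilde\sF_i=-*L_i$, where $L_i$ is the structure sheaf of $X^0_{\alpha_i}=B\C^*$. The \emph{quantized Hecke correspondences} are $\sF_i=\red\tilde\sF_i$ and $\sE_i=\red\tilde\sE_i$.

\begin{theorem}\label{main}
There is a graded 2-functor $\cU\to\cQ^\lambda$ with $\cE_i\mapsto\sE_i$ and $\cF_i\mapsto\sF_i$.
\end{theorem}

We prove this in Section \ref{sec:proof}. First we compute the cycles of these bimodules and deduce the rest of Theorem A.

\subsection{Decategorification}
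Let $\fP_i\subset\fM_{\xi-\alpha_i}\times\fM_\xi$ be the Hecke correspondence: the set of pairs $(S',S)$ such that $S$ embeds in $S'$ as a framed representation. It is a Lagrangian subvariety, proper over both factors \cite[\S\S5, 7]{Nak}.

\begin{lemma}\label{hecke}
\begin{enumerate}
\item The functor $\tilde\sF_i$ preserves unstable objects.
\item The complex $\sF_i$ is supported on $\fP_i$, and $\CC(\sF_i)=[\fP_i]$. The same holds for $\sE_i$ and the transpose of $\fP_i$. In particular, both are proper.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\tilde\sF_i$ is a smooth pullback followed by a proper pushforward. It is continuous of finite amplitude, so it suffices to prove (1) for coherent modules. For such a functor, composition with the conormal correspondence bounds singular supports and computes characteristic cycles (\cite{Lau}; see also \cite[\S3]{CDK}). Under the trace pairing, the conormal correspondence of $X_{\xi;\alpha_i}$ consists of the inclusions $S\subset S'$ of framed \emph{preprojective} representations. A destabilizing subrepresentation of $S$ also destabilizes $S'$, which proves (1).

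For (2), let $I$ be the identity kernel on $X_\xi\times X_\xi$. The kernel $\tilde\sF_i$ is obtained by applying the functor $\tilde\sF_i$ to $I$ in the first variable. By Lemmas \ref{quotient} and \ref{kernels}, $\Phi_{\red I}\cong\red\red_*\cong\mathrm{id}$, so $\red I$ is the diagonal bimodule. Thus, over stable pairs, $I$ is microsupported on the diagonal, with multiplicity one.

Let $(S',S_0)$ be a stable pair. Every $S\subset S'$ is stable, so only this part of the singular support of $I$ contributes above $(S',S_0)$. The fibre of the composition there is the scheme of embeddings $S_0\to S'$. These are solutions of a system of inhomogeneous linear equations. The homogeneous system has no nonzero solution, since the image of one would destabilize $S'$. So the composition maps onto $\fP_i$, injectively on points and on tangent vectors. For a composition of smooth Lagrangians, injectivity on tangent vectors is equivalent to transversality. The multiplicity is therefore one.

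Exchanging the two factors gives the claim for $\sE_i$.
\end{proof}

Nakajima's homomorphism sends $1_\xi$ to the class of the diagonal, and sends $F_i1_\xi$ and $1_\xi E_i$ to the classes of $\fP_i$ and its transpose, with prescribed signs \cite[9.4]{Nak}. Since $\CC(H[1])=-\CC(H)$, these signs amount to a choice of grading shifts for the generators. On proper 1-morphisms supported in Nakajima's Steinberg variety, $\CC$ takes convolution to convolution in Borel--Moore homology \cite{KS}, \cite[6.15]{BPW}. By Lemma \ref{hecke}, the cycle of any word in the $\sE_i$ and $\sF_i$ is thus Nakajima's image of the same word in $\dot U(\fg)$. So Theorem A follows from Theorem \ref{main}.

\section{The proof of Theorem \ref{main}}\label{sec:proof}

We first check (U2)--(U4) on Grassmann bundles, and then reduce to that case.

Let $\sN$ be a vector bundle of rank $N$ on a smooth connected quotient stack $Y$. Let $\Gr_k=\Gr_k(\sN)$ be its bundle of $k$-planes, and put $n=N-2k$. A \emph{relative kernel} is a holonomic complex on a fibre product of two Grassmann bundles over $Y$. Relative kernels act on D-modules. By base change and the projection formula, this action commutes with pullback and pushforward along maps of bases, naturally in the kernel.

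Write $\delta_Z$ for the D-module pushforward of $\cO$ from a smooth closed substack $Z$. The unit kernel is $\one=\Delta_*\cO$, where $\Delta$ is the relative diagonal. Let $F$, from $\Gr_k$ to $\Gr_{k+1}$, and $E$, in the other direction, both be given by $\delta_{\{V\subset V'\}}$. The projections $a,b$ from $\{V\subset V'\}$ to $\Gr_k,\Gr_{k+1}$ are smooth and proper, of relative dimensions $N-k-1$ and $k$. The usual adjunctions for $a$ and $b$ hold at the level of kernels, and show that $F=b_*a^\circ$ has right adjoint
\[
a_*b^\circ[k-(N-k-1)]=E[1-n].
\]
This gives $\iota$ and $\epsilon$, of the required degrees. Let $y\colon F\to F[2]$ be a nonzero multiple of $c_1(V'/V)$.

\begin{lemma}\label{sl2}
Let $\psi\colon FF\to FF[-2]$ be any morphism of relative kernels such that $\psi y_1-y_2\psi=1$, and let $\sigma\colon FE\to EF$ be its mate. Then the map $\rho$ of \textup{(U4)} is invertible on $\Gr_k$.
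\end{lemma}

\begin{proof}
The kernels $EF$ and $FE$ are the pushforwards of $\cO$ to $\Gr_k\times_Y\Gr_k$ from the smooth stacks
\[
\{V_1\subset V^+\supset V_2\}\qquad\text{and}\qquad\{V_1\supset V^-\subset V_2\},\qquad \dim V^\pm=k\pm1 .
\]
In each, the preimage of the diagonal is a projective bundle. If it has fibre $\mathbb P^d$ and codimension $e$, then by base change the restrictions $\Delta^*$ and $\Delta^!$ of the kernel are the cohomology of this bundle, placed in degrees $-d-e,\dots,d-e$ and $e-d,\dots,e+d$ respectively. This gives:
\[
\begin{array}{c|cc|cc}
 & d & e & \text{degrees of }\Delta^* & \text{degrees of }\Delta^!\\ \hline
EF & N-k-1 & k & \leq n-1 & \geq 1-n\\
FE & k-1 & N-k & \leq -n-1 & \geq n+1
\end{array}
\]

\emph{Off the diagonal.} We claim that $\sigma$ is invertible there. We may assume $0<k<N$. Off the diagonal, both kernels are $\delta_O$, where $O=\{\dim V_1\cap V_2=k-1\}$ is smooth and connected. So $\sigma$ is a scalar there. If the scalar were zero, $\sigma$ would factor through $\Delta_*\Delta^!(EF)$, and so would come from a map $\Delta^*(FE)\to\Delta^!(EF)$. By the table every such map is zero, since $-n-1<1-n$. Then $\sigma=0$, and hence $\psi=0$. This contradicts $\psi y_1-y_2\psi=1$, because the kernel $FF$ from $\Gr_{k-1}$ to $\Gr_{k+1}$ is nonzero.

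The cone $C$ of $\rho$ is therefore supported on the diagonal. So $C=\Delta_*C_0$, where
\[
\Delta^*C=C_0=\Delta^!C .
\]

\emph{The case $n\geq0$.} The copies of $\one$ in the source of $\rho$ lie in degrees $1-n,3-n,\dots,n-1$. So $\Delta^*$ of both source and target lies in degrees $\le n-1$, and the same is true of $C_0$.

We claim that $\Delta^!\rho$ is an isomorphism on cohomology in degrees $\leq n$. The summand $FE$ contributes nothing in these degrees, and if $n=0$ neither does $EF$. If $n>0$, then $F\neq0$, so $\iota\ne0$. By adjunction, $\iota$ gives a nonzero map from $\cO$ to the lowest cohomology $H^{1-n}\Delta^!(EF)=\cO$, and this is an isomorphism. Moreover $y$ acts on $\Delta^!(EF)$ as a nonzero multiple of the hyperplane class of $\mathbb P^{N-k-1}$, and $n\le N-k$. So $\iota,y\iota,\dots,y^{n-1}\iota$ give a basis of the cohomology in degrees $\le n$, as claimed.

It follows that $C_0=\Delta^!C$ lies in degrees $\geq n$. Hence $C_0=0$.

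\emph{The case $n<0$.} Now the copies of $\one$ are in the target, in degrees $n+1,n+3,\dots,-n-1$. So $\Delta^!$ of both source and target lies in degrees $\ge n+1$, and $C_0$ lies in degrees $\geq n$. The counit is nonzero, so it identifies the top cohomology $H^{-n-1}\Delta^*(FE)$ with $\cO$. As before, $\epsilon,\epsilon y,\dots,\epsilon y^{-n-1}$ give a basis of functionals on the cohomology of $\Delta^*(FE)$ in degrees $\ge n$, where $EF$ contributes nothing. So $\Delta^*\rho$ is an isomorphism in degrees $\geq n$, and $C_0$ lies in degrees $\leq n-1$. Again $C_0=0$.
\end{proof}

Next let $\sN\subset\sN'$ be a subbundle of corank $m$, and let $J$ be pushforward along the embeddings $\Gr_k(\sN)\to\Gr_k(\sN')$. The kernels $FJ$ and $JF$ are $\delta_{Z_1}$ and $\delta_{Z_2}$, where
\[
Z_1=\{V\subset V'\subset\sN',\ V\subset\sN\}\ \supset\ Z_2=\{V\subset V'\subset\sN\}.
\]
Here $Z_2$ is cut out transversally by the vanishing of $V'/V\to\sN'/\sN$. So restriction to $Z_2$ is a map $FJ\to JF[m]$.

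\begin{lemma}\label{mixed}
The mate $JE\to EJ$ of this restriction map is invertible.
\end{lemma}

\begin{proof}
As kernels from $\Gr_{k+1}(\sN)$ to $\Gr_k(\sN')$, both $JE$ and $EJ$ are $\delta_{Z_2}$. The mate has degree $(1-n-m)+m+(n-1)=0$. If $Z_2$ is empty there is nothing to prove. Otherwise the restriction map is nonzero, and so is its mate. But $\delta_{Z_2}$ is simple, as $Z_2$ is smooth and connected.
\end{proof}

We return to quivers. The relations (U1) come from the following theorem, which we state for D-modules by way of the Riemann--Hilbert correspondence.

\begin{theorem}[{\cite{VV}, \cite[5.7]{Rou2}}]\label{klr}
The spaces of morphisms $L_i\to L_i[2]$ and $L_j*L_i\to L_i*L_j[-c_{ij}]$ are one-dimensional. They have generators $y$ and $\psi$ which satisfy \textup{(U1)}, where $\cF_i\cF_j\cF_k$ is read as $L_k*L_j*L_i$.\footnote{If pullbacks are left unshifted, as for constant sheaves, and $\cE_i$ is taken to be the exact right adjoint, then all generating 2-morphisms have even degree. We identify composites in that normalization and shift afterwards, so that no Koszul signs enter the relations.}
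\end{theorem}

By associativity, $y$ and $\psi$ act on the functors $\tilde\sF_i=-*L_i$.

\begin{lemma}\label{fourier}
For any two orientations, there are equivalences between the corresponding categories $D(X_\xi)$ which identify the unstable objects and the functors $\tilde\sE_i$ and $\tilde\sF_i$. They identify $y$ and $\psi$ up to nonzero scalars.
\end{lemma}

\begin{proof}
Fourier transform in the reversed arrows is a $G$-equivariant isomorphism between the two Weyl algebras. The two quantum moment maps differ by the derivative of a product of determinants. Transport of structure, followed by a twist by this character, gives the equivalence. It preserves unstable objects by Lemma \ref{quotient}(1).

Consider a product $*$ with any number of factors. It is defined by a flag in $V$, with the framing placed in the bottom step. Let $P\subset G$ be the stabilizer of the flag, and $\bar G$ its Levi quotient. The kernel of the product is obtained by averaging from $P$ to $G\times \bar G$ the delta module $T$ of the linear space
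\[
\{(x,\gr x): x\in R\text{ preserves the flag}\}.
\]
The conormal space of this is given by the same formula with $x\in T^*R$, so it does not depend on the orientation. Now $T$ is the unique simple module generated by a vector killed by the linear equations of that conormal space. Its equivariant structure is unique because $P$ is connected. So Fourier transform identifies the modules $T$ for the two orientations. It commutes with averaging, and therefore identifies the kernels of the products, as well as their transposes. These include $\tilde\sF_i$ and $\tilde\sE_i$.

The isomorphism between an iterated product and the triple product has two ingredients. One consists of transitivity and base change for averaging, which are natural in the equivariant bimodules involved. The other is an isomorphism $T'\otimes T''\cong T$ of simple bimodules, which is unique up to a scalar. So Fourier transform respects associativity up to a nonzero scalar. Finally, it fixes the $L_i$, so it takes $y$ and $\psi$ to generators of the one-dimensional spaces in Theorem \ref{klr}.
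\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{kernels} and \ref{hecke}(2), it suffices to construct an action on the categories $\cC_\xi$ by the functors $\red\tilde\sE_i\red_*$ and $\red\tilde\sF_i\red_*$.

\emph{Condition} (U1). By Lemmas \ref{quotient} and \ref{hecke}(1), $\red\tilde\sF_i\red_*$ is the functor induced by $\tilde\sF_i$ on the quotient categories. So $y$ and $\psi$ descend, together with their relations.

The remaining conditions involve one $\cE_i$ at a time, and they are unaffected by rescaling $y$ and $\psi$. Fix $i$. By Lemma \ref{fourier}, we may assume that $i$ is a source.

Let $Y$ be the stack of framed representations with the vertex $i$ deleted, and let $\sN=W_i\oplus\bigoplus_{i\to j}V_j$. The open substack of $X_\xi$ on which $V_i\to\sN$ is injective is $\Gr_{v_i}(\sN)$, and $N-2v_i=\alpha_i^\vee(\xi)$. Over its complement, the kernel of $V_i\to\sN$ destabilizes every covector. Hence $\red$ factors through restriction to $\Gr_{v_i}$, and $\red_*$ factors through pushforward from it. Injectivity passes to subrepresentations, so every $\tilde\sF_j$ induces a functor on these open substacks. The kernels $\tilde\sF_i$ and $\tilde\sE_i$ restrict to those of $F$ and $E$.

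\emph{Condition} (U2). The functor $E=a_*b^\circ$ preserves unstable objects. Indeed, as in Lemma \ref{hecke}, we need only consider an inclusion $S\subset S'$ of preprojective representations, with quotient one-dimensional at $i$, where $S'$ lies over the Grassmann bundle and has a destabilizing subrepresentation $K$. By injectivity, $K$ is not concentrated at $i$. So $K\cap S$ is nonzero and destabilizes $S$. Thus $E$ descends to the quotient categories, where it is $\red\tilde\sE_i\red_*$. Its adjunction with $F$ descends as well.

It remains to check (U3) and (U4), and we may do so on the Grassmann bundles.

\emph{Condition} (U4). The relative kernels $F$ and $FF$ are the pullbacks of $L_i$ and $L_i*L_i$ to the correspondences $\{V\subset V'\}$ with $\dim V'/V=1$ and $2$. So $y$ and $\psi$ are morphisms of relative kernels, $y$ is a nonzero multiple of $c_1(V'/V)$, and $\psi y_1-y_2\psi=1$. Lemma \ref{sl2} applies.

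\emph{Condition} (U3). Let $j\ne i$ and $m=-c_{ij}$. Let $Y\xleftarrow{\,s\,}Y^+\xrightarrow{\,t\,}Y'$ be the correspondence of inclusions which adds one dimension at $j$, for the quiver with $i$ deleted. On $Y^+$ we have bundles $\sN\subset\sN'$ of corank $m$, and $\tilde\sF_j=t_*Js^\circ$ on the Grassmann bundles.

The stack $X^0_{\alpha_i+\alpha_j}$ is $\C^m/(\C^*)^2$. Since $i$ is a source, $L_j*L_i=\cO$ and $L_i*L_j=\delta_0$. By Theorem \ref{klr}, $\psi$ is a nonzero multiple of restriction to the origin. Over the Grassmann bundles, the correspondence $X_{\xi;\alpha_i+\alpha_j}$ is $Z_1$, and $p_3^{-1}(0)=Z_2$. Up to a nonzero scalar, $\psi\colon\tilde\sF_i\tilde\sF_j\to\tilde\sF_j\tilde\sF_i[m]$ is therefore the map
\[
t_*(FJ)s^\circ\to t_*(JF)s^\circ[m]
\]
induced by restriction to $Z_2$. The functors $t_*$ and $s^\circ$ commute with $E$, $F$, $\iota$ and $\epsilon$, because these are relative kernels and morphisms between them. So $\sigma_{ij}$ is induced by the mate $JE\to EJ$, which is invertible by Lemma \ref{mixed}.
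\end{proof}

This proves Theorem \ref{main}, and with it Theorem A.

\end{document}
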